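\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cX}{\mathcal X}

\title{Optimal distance bounds for consistent digital rays\\ in three and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system of consistent digital rays (CDR) joins the origin to every point of $\Z^d$ by a monotone grid path, so that the paths form a tree without leaves. Its error is the largest Hausdorff distance between a path of length at most $N$ and the corresponding Euclidean segment. In the plane the optimal error is $\Theta(\log N)$. For $d\ge3$ the best construction also had error $O(\log N)$, and Chiu, Korman, Suderland and Tokuyama raised the question of whether one can do better.

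We show that one can. For every fixed $d\ge 3$ we construct a CDR in $\Z^d$ with error $O(\log N/\log\log N)$. A short lower bound shows that this is optimal. Thus digital rays in space can be asymptotically straighter than any digital rays in the plane.
\end{abstract}

\section{Introduction}

If Euclidean segments are rounded to the grid one at a time, two of the resulting paths may part and meet again. Notions built from segments, such as star-shaped regions, then lose their basic properties. Consistent digital rays avoid this by imposing axioms on the whole family of paths. The price is that some paths must stray from their segments. We determine this price, up to a constant factor, in every dimension $d\ge3$.

\subsection*{Preliminaries}

A CDR assigns to each $q\in\Z^d$ a path from the origin to $q$, subject to the grid path, symmetry, subsegment, prolongation and monotonicity axioms \cite{CKNT,CKST}. These say that the paths form a tree rooted at the origin, that the parent of each point is a grid neighbor of smaller $L_1$ norm, and that every point has a child. The \emph{error} is the largest Hausdorff distance between the path to $q$ and the segment to $q$, over all $q$ with $\|q\|_1\le N$. Distances are measured in the $L_\infty$ norm.

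By reflection it suffices to treat the nonnegative orthant. We call its points \emph{sites} and write $L_t$ for the layer of sites with coordinate sum $t$. Let $q_s\in L_s$ denote the ancestor of $q\in L_t$. Up to a constant factor and an additive constant, the error is the maximum of $\|q_s-\frac st q\|$ over $s\le t\le N$.

We view $t$ as time and place a \emph{particle} on every site of $L_t$. A \emph{step} is an injection $L_t\to L_{t+1}$ that moves each particle by one of the unit vectors $e_l$. A site of $L_{t+1}$ that is missed is a \emph{birth}. It receives a new particle, and one of its neighbors in $L_t$ is chosen as its parent. Every sequence of steps defines a CDR. A \emph{lineage} is a path of the tree leading away from the root.

\subsection*{Previous Work}

Luby \cite{Luby} introduced the axioms and obtained error $O(\log N)$ in the plane. His paper also contains H\r{a}stad's matching lower bound, which rests on Schmidt's discrepancy theorem \cite{Schmidt}. Chun et al.\ \cite{CKNT} rediscovered both bounds and constructed a CDR with error $O(\log N)$ in every dimension. Christ et al.\ \cite{CPS} treated segments between arbitrary pairs of points in the plane, and Chiu and Korman \cite{CK} studied that method in higher dimensions.

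The work closest to ours is by Chiu, Korman, Suderland and Tokuyama \cite{CKST}. They noticed that the planar lower bound does not carry over to $d\ge3$, because a ray may be prolonged by leaving its coordinate plane. By relating such dead ends to the discrepancy of a two-colored point set, they proved the lower bound $\Omega(\log^{1/(d-1)}N)$. They left open whether error $o(\log N)$ is possible and asked to close the gap. Constant error was known to be attainable if one gives up monotonicity \cite{CKNT} or prolongation \cite{CKST,GZ}. To our knowledge, no construction satisfying all the axioms had error $o(\log N)$.

\subsection*{Results and paper organization}

Our main result is the following.

\begin{theorem}\label{thm:upper}
For every fixed $d\ge3$ there is a CDR in $\Z^d$ with error $O(\log N/\log\log N)$.
\end{theorem}

In the construction of \cite{CKNT} for $d=3$, the births of a step fill whole lines, and the positions of these lines are subject to Schmidt's theorem. We escape this with three mechanisms.

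\begin{enumerate}[label=\roman*.]
\item Near a coordinate plane, a particle stays for a long time in one row of its layer. We let each row pass a few particles to the next row. This exploits the dead ends pointed out in \cite{CKST}. With $O(K^2)$ such jumps per birth, the discrepancy of every row drops to $O(\log N/\log K)$.
\item Elsewhere we spread the births evenly by rounding a fractional matching. This gives no control over individual particles, but it happens only rarely at any given place.
\item Particles that have three directions at their disposal can be permuted while they advance. We use this regularly to return them to where they belong.
\end{enumerate}

Section~\ref{sec:epoch} reduces the problem to $d\in\{3,4\}$ and to a range of layers. Section~\ref{sec:tools} develops one tool for each mechanism. Section~\ref{sec:con} gives the construction, and Section~\ref{sec:analysis} bounds its error. We use the grid routing theorem of Demaine et al.\ \cite{DFKMS} and Yu \cite{Yu}. Our rounding lemma combines ideas from \cite{BF,Bohus,KLS}, and the use of cuts to find a matching with bounded displacement follows Laczkovich \cite{Lacz}.

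In Section~\ref{sec:lower} we sharpen the argument of \cite{CKST} to show that Theorem~\ref{thm:upper} is tight.

\begin{theorem}\label{thm:lower}
For every fixed $d\ge3$, every CDR in $\Z^d$ has error $\Omega(\log N/\log\log N)$.
\end{theorem}

\section{Reduction to one epoch}\label{sec:epoch}

\begin{proposition}\label{prop:epoch}
Let $d\in\{3,4\}$. There is $\eps>0$ such that the following holds for every large multiple $N$ of $12$. There are a multiple $N'$ of $12$ with $\eps N/3\le N'-N\le\eps N$ and steps from $L_N$ to $L_{N'}$ such that every $q\in L_t$ with $N\le t\le N'$ satisfies $\|q-\frac tNq_N\|=O(\log N/\log\log N)$.
\end{proposition}

We call the period from $N$ to $N'$ an \emph{epoch}.

\begin{proof}[Proof of Theorem~\ref{thm:upper} from Proposition~\ref{prop:epoch}]
Let $d\in\{3,4\}$. Take arbitrary steps up to a large time $N_0$, and then concatenate epochs starting at $N_0<N_1<\cdots$. Along a lineage, $q_s/s$ changes by $O(\log N_j/(N_j\log\log N_j))$ during epoch $j$. These bounds decrease geometrically. Hence $\|q_s-\frac stq\|=O(\log s/\log\log s)$ for all large $s\le t$, and the deviation is $O(1)$ for the remaining $s$.

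A CDR in $\Z^d$ and a CDR in $\Z^3$ give a CDR in $\Z^{d+2}$, as follows. Write a site as $(p,p')$ with $p'\in\Z^3$. Take the path to $(p,\|p'\|_1)$ in the first CDR, and replace its edges in the last direction by the successive edges of the path to $p'$ in the second. The paths again form a tree without leaves, and the deviations from the segments add. This covers all $d\ge3$.
\end{proof}

From now until Section~\ref{sec:lower}, $d\in\{3,4\}$.

\subsection{Coordinates}

For $p$ in the real orthant put $r_l(p)=\sum_j\min(p_j,p_l)$. These \emph{$r$-coordinates} are ordered like the $p_l$. The largest is $\|p\|_1$. The smallest is $d\min_jp_j$, and we call it the \emph{depth} of $p$. For example, if $x\ge y\ge z$ then $r(x,y,z)=(x+y+z,\,2y+z,\,3z)$.

The map $r$ is homogeneous, piecewise linear and bi-Lipschitz. It takes the simplex $\|p\|_1=t$ onto the $d$ faces of $[0,t]^d$ on which some coordinate equals $t$. On such a face we call the other $d-1$ coordinates \emph{free}.

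Adding $12/s$ to the $s$ largest coordinates of $p$ adds $12$ to their $r$-coordinates and leaves the other $r$-coordinates unchanged. Hence, where the order of the coordinates is fixed, the sites of a layer form a lattice that is invariant under $12\Z^{d-1}$ in the free coordinates. Its density is $1/d!$.

\subsection{Classes and their schedule}

We will choose a small constant $\eps$ and then a large power of two $R$. Implied constants do not depend on $\eps$ or $R$, and $N$ is large in terms of both. Define the following parameters.
\begin{itemize}
\item $K$ is the power of two with $K^4\le\log N<16K^4$, and $k=2K^2$.
\item $B$ is the least multiple of $24K^2$ with $B\ge\log N/\log K$.
\item $M$ is the largest integer with $RB(2^{M+1}-1)\le\eps N$.
\item $N'=N+RB(2^{M+1}-1)$ and $w=N/(R(2^{M+1}-1))$.
\end{itemize}
Thus $B=\Theta(\log N/\log\log N)$, $K^3=o(B)$ and $B/\eps\le w\le3B/\eps$.

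Cut $[0,N]$ from left to right into \emph{shells} $0,\dots,M$. Shell $m$ consists of $R$ \emph{classes} of length $2^mw$, except that endpoints other than $N$ are rounded to multiples of $12K$. Class $i$ is $[G_i,G_{i+1})$. Each class of shell $m$ is cut into $2^m$ equal \emph{intervals}, which have length $(1+o(1))w$.

Time is divided as follows. A \emph{block} is $12$ steps, a \emph{turn} is $B$ steps, and a \emph{sweep} is $R$ turns. The epoch consists of the sweeps $s=1,\dots,2^{M+1}-1$. Sweep $s$ belongs to shell $M-v$, where $2^v$ is the largest power of two dividing $s$. In a sweep, the classes of its shell take one turn each, in increasing order.

Each step lengthens the class whose turn it is by one. That is, $G_i(t)$ is $G_i$ plus the number of steps taken so far by the classes below $i$. Let $h_t:[0,N]\to[0,t]$ map each $G_i$ to $G_i(t)$ and be linear on each class. Its slopes lie in $[1,2]$. Among the first $s$ sweeps, exactly $\lfloor s/2^{M-m}\rfloor$ belong to shells at most $m$. It follows that
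\begin{equation}\label{eq:h}
|h_t(a)-\tfrac tNa|=O(RB)\qquad\text{for all } a\in[0,N].
\end{equation}

The \emph{position} of $p\in L_t$ is $h_t^{-1}(r(p))$, where $h_t^{-1}$ acts on each coordinate. It lies in $\cX=\{a\in[0,N]^d:\max_la_l=N\}$. The \emph{label} of a particle is the position of its ancestor in $L_N$. By \eqref{eq:h}, Proposition~\ref{prop:epoch} follows once we arrange that
\begin{equation}\label{eq:goal}
\text{every particle is always within $O(w)$ of its label.}
\end{equation}

\subsection{Tiles}

The points of $\cX$ whose smallest coordinate lies in class $i$ form \emph{band} $i$. Those whose smallest coordinate lies in shell $m$ form the region $\Sigma_m$. A \emph{tile} is a product of $d-1$ intervals in a face of $\cX$. Two tiles are adjacent if they share a side, possibly across two faces. At any time a tile contains $\Theta(w^{d-1})$ sites.

Number the intervals starting from $R$. Those of shell $m$ then have the numbers $P,\dots,2P-1$, where $P=R2^m$. So $\Sigma_m$ is a union of dyadic cubes of tiles with side $P$, which we call \emph{big cubes}.

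A \emph{long line} of $\Sigma_m$ is a maximal sequence of tiles, or of big cubes, in one face, along which one free coordinate varies while another free coordinate stays in shell $m$. A long line has $\Theta(N/w)$ tiles. The region $\Sigma_m$ splits into $O(1)$ parts, each of which is a union of segments of parallel long lines.

\section{Three tools}\label{sec:tools}

\subsection{Permuting particles while they advance}

For each set $S$ of $s\le4$ directions we fix a \emph{soft rule}. It consists of twelve bijections of $\Z^S$, one for each step of a block. Each moves every point by some $e_l$ with $l\in S$, and their composition is the translation by $\frac{12}s\sum_{l\in S}e_l$. For $s=1$ there is no choice. For $s=2$ the parity of the sum of the two coordinates decides the direction.

For $s\in\{3,4\}$, identify $S$ with the field $\F_s$ and fix $\theta\in\F_s\setminus\{0,-1\}$. Give $p$ the color $\chi(p)=\sum_lp_l\cdot l\in\F_s$. In step $\tau$ the point $p$ moves in direction $\theta\chi(p)+\kappa_\tau$, for constants $\kappa_\tau$. The new color $(1+\theta)\chi(p)+\kappa_\tau$ determines this direction, so the map is a bijection.

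The successive directions of a particle satisfy $\ell_{\tau+1}=(1+\theta)\ell_\tau+\kappa_{\tau+1}-\kappa_\tau$. We can therefore choose the constants so that $\ell_\tau=(1+\theta)^\tau\ell_0+g_\tau$, where $g_\tau$ is constant on runs of $s-1$ steps and cycles through $\F_s$. Since $(1+\theta)^{s-1}=1$, every particle uses all directions equally often in $s(s-1)$ steps, and this number divides $12$. The resulting translation preserves colors.

\paragraph{Reference blocks.}
For a multiple $\rho$ of $12$ with $0<\rho\le t$, define a block $\Phi_\rho$ starting at time $t$. In each step a site $p$ follows the soft rule for $S(p)=\{l:r_l(p)\ge\rho\}$. Such a move does not change $S(p)$, so every step is injective. The block adds $12$ to the $r$-coordinates that are at least $\rho$ and fixes the others. Hence its newborn particles end on exactly the sites of $L_{t+12}$ that have an $r$-coordinate in $[\rho,\rho+12)$.

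\paragraph{Rotations.}
Consider the soft rule for all $d$ directions, and let $\ell(p)$ be the direction of $p$ in its first step. Draw an arc $p\to p'$ between distinct points of a layer if $p'+e_{\ell(p')}$ is a grid neighbor of $p$. A \emph{rotation} is a permutation whose cycles are vertex-disjoint directed cycles of this graph.

To perform a rotation, send each $p$ to the site that its successor $p'$ would have taken, and let it continue in place of $p'$. The block then acts as the rotation followed by the translation, and the occupied sites are the same as before. Since colors are preserved, we can perform any sequence of rotations, one per block.

We use the following theorem, proved in \cite{DFKMS} for $n=2$ and in \cite{Yu} for every fixed $n\ge2$.

\begin{quote}
\emph{Let $\pi$ be a permutation of a grid $[a']^n$, $a'\ge3$, that moves every vertex by at most $a$. Then $\pi$ is a product of $O(a)$ permutations, each of which moves every vertex by at most one edge.}
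\end{quote}

\begin{lemma}\label{lem:route}
Let $U$ be the set of sites in $\Sigma_m\cup\dots\cup\Sigma_M$ at the start of a block, where $m\ge1$. Let $\pi$ be a permutation of $U$ that moves every site by at most $a\ge1$, extended by the identity. There is a product $\pi'$ of $O(a)$ rotations, all supported within distance $O(1)$ of $U$, such that $\pi'(p)$ is always within $O(1)$ of $\pi(p)$ and in the same region $\Sigma_{m'}$ as $\pi(p)$.
\end{lemma}

\begin{proof}
\emph{Local permutations.} Every arc has the form $o+e_{\ell(o+e_j)}\to o+e_j$. For fixed $o$, the map $j\mapsto\ell(o+e_j)$ is an affine permutation of $\F_d$ with multiplier $\theta$. It is therefore the identity or a $3$-cycle, and so every arc lies on a directed triangle. Two neighboring points of a layer have a common neighbor $q$ in the next layer. Each of them is the point sent to $q$ or has an arc to that point. Hence the two are joined by at most two triangles.

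A family of $3$-cycles whose supports are connected generates the alternating group. So any even permutation of a set of diameter $O(1)$ is a product of $O(1)$ rotations supported nearby.

\emph{Bins.} Use the partial sums $u_j=p_1+\dots+p_j$, $1\le j<d$, as coordinates of the layer. After a translation, $U$ is given by $0\le u_1\le\dots\le u_{d-1}\le\text{const}$. Cut the layer into cubical \emph{bins} of large constant side. The bins that meet $U$ are those whose index vector is sorted and lies in a fixed cube. With $O(1)$ rotations we can redistribute the particles of two adjacent bins between them as we like, since parity can be corrected inside a bin. We call this an \emph{exchange}. Exchanges that are far apart can run in parallel.

Suppose that a permutation moves each bin to itself or to an adjacent bin, and that one particle is chosen in each bin. We claim that $O(1)$ rotations move the chosen particles accordingly and leave all others in their bins. Cycles of length two are exchanges. For longer cycles, join the centers of consecutive bins by simple directed paths that stay within $O(1)$ of the straight segments. Two such paths can meet only near a common center, where we shortcut them. This gives disjoint directed cycles. Rotating them sends a net total of one particle across each of the relevant sides. Exchanges then return all but one of the particles that crossed a side, and replace that one by the chosen particle. This proves the claim.

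By K\"onig's edge coloring theorem, the same conclusion holds for any redistribution that preserves the bin sizes and moves each particle to its own or an adjacent bin.

\emph{Routing.} By K\"onig's theorem again, $\pi$ splits into $O(1)$ permutations of the bins. Each carries one particle per bin and has displacement $O(a)$. Extend such a permutation by the identity to the whole cube of index vectors. Represent each unsorted index by a further particle in the bin of the corresponding sorted index. Sorting sends adjacent indices to adjacent or equal ones. So each of the $O(a)$ factors given by the grid theorem is a redistribution of the kind just treated, and the further particles end in their own bins.

Now every particle is in the bin of its target. In each bin, apply the permutation that completes $\pi$. If it is odd, first compose it with a transposition of two sites in the same region.
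\end{proof}

\subsection{Sequences of small discrepancy, with removals}

For each \emph{type} $c\in\Z_K$ we construct a \emph{birth sequence} and a \emph{jump sequence} in $[0,1)$. Let $\cB_c(u,n)$ and $\cJ_c(u,n)$ count how many of their first $n$ terms are less than $u$.

\begin{lemma}\label{lem:seq}
The sequences can be chosen so that, for all $c$, all $u\in[0,1]$ and all $n\le N$,
\begin{enumerate}[label=(\alph*)]
\item $\cB_c(u,n)+\cJ_{c-1}(u,kn)-\cJ_c(u,kn)=un+O(B)$,
\item $\cJ_c(u,kn)=ukn+O(K^2B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each term has $L=\lceil\log_KN\rceil=O(B)$ digits in base $K$. We specify only the first digit. If a term is the $n'$-th term of its sequence with that first digit, then its remaining digits are the leading digits of the $n'$-th term. Let $b_c(i,n)$ and $j_c(i,n)$ count the terms among the first $n$ whose first digit is less than $i$.

The $n$-th birth of type $c$ has first digit $(n+c)\bmod K$. Put $e_c(i,n)=b_c(i,n)-in/K$, interpolated linearly in $n$, and put $\phi_c=e_0+\dots+e_c$ for $0\le c<K$. Then $\phi_{K-1}=0$, and $\phi_c$ vanishes for $i\in\{0,K\}$. Also $e_c$ changes by at most $1$ when $i$ or $n$ changes by $1$, so $\phi_c$ changes by at most $K$.

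Jumps receive their first digits in runs of $2K$ terms, in nondecreasing order within each run, so that
\[
j_c(i,2Ks)=2is+\lfloor\phi_c(i,s/K)\rfloor .
\]
The floor changes by at most $1$ from $s$ to $s+1$. So this prescribes between $0$ and $4$ terms for each digit in each run, and the definition is valid. For $n=2Ks+s'$ with $0\le s'<2K$ we get $j_c(i,n)=2is+\min(s',2i)+\phi_c(i,n/k)+O(1)$. Hence
\begin{equation}\label{eq:j}
j_{c-1}(i,n)-j_c(i,n)=-e_c(i,n/k)+O(1).
\end{equation}

Fix $c$, and consider $n$ births of type $c$, $n^-$ jumps of type $c-1$ and $n^+$ jumps of type $c$. Call the triple \emph{good} if $|n^--n^+|\le C_0$ and $|n^+-kn|\le2k$, where $C_0$ is an absolute constant. For a good triple, \eqref{eq:j} gives
\begin{equation}\label{eq:level}
b_c(i,n)+j_{c-1}(i,n^-)-j_c(i,n^+)=in/K+O(1).
\end{equation}

The numbers of these terms with a given first digit form a good triple again. Indeed, they are $n/K$ up to $1$, and $n^\pm/K+O(K)$, which preserves the second condition. Replacing $n^-$ by $n^+$ changes a count by at most $8$, since at most two runs are involved. After this replacement, \eqref{eq:j} for two consecutive digits bounds the difference of the two jump counts by a constant independent of $C_0$. So the first condition is preserved for a suitable $C_0$.

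Start with the triple $(n,kn,kn)$, follow the digits of $u$, and add up \eqref{eq:level}. After $l$ digits the number of births is $n/K^l+O(1)$, and the terms left after $L$ digits contribute $O(1)$. This gives (a). Part (b) follows in the same way from $j_c(i,n)=in/K+O(K^2)$.
\end{proof}

\subsection{Rounding in a matroid}

\begin{lemma}\label{lem:round}
Let $\xi$ lie in the base polytope of a matroid on $V$. Suppose we are given linearly ordered sets $S\subseteq V$ with positive integer weights $a_S$ such that $\sum_{S\ni v}1/a_S\le1/4$ for every $v$. Then some base has an indicator vector whose sum over each segment of each $S$ differs from that of $\xi$ by $O(a_S\log|V|)$.
\end{lemma}

\begin{proof}
Let $F$ be the set of fractional coordinates. Cut each $S\cap F$ into consecutive groups of $a_S$ elements, ignoring a last incomplete group. There are at most $|F|/4$ groups. Consider the points of the base polytope that agree with $\xi$ outside $F$ and have the same sum as $\xi$ on every group. Move to a vertex of this polytope, and let $F'$ be its set of fractional coordinates.

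By the usual uncrossing argument, the tight rank constraints are spanned by a chain of sets. The successive differences of the chain have integer sums, so each meets $F'$ in zero or at least two elements. They thus impose at most $|F'|/2$ conditions on $F'$. Hence $|F'|\le|F'|/2+|F|/4$, that is, $|F'|\le|F|/2$. The sum over a segment of $S$ has changed by at most $2a_S$. Repeat $O(\log|V|)$ times.
\end{proof}

\section{The construction}\label{sec:con}

Fix a turn of class $i$. The value $G=G_i(t)$ is constant during the turn. At the start of each block, call a particle \emph{inner} if its depth is at least $G_{i+1}(t)$, and \emph{outer} if its depth is less than $G$. The remaining particles are \emph{band particles}. So are those that are born at depth at least $G$, or arrive there, during the block.

Inner particles follow the soft rule for all $d$ directions, with the rotations of Section~\ref{sec:reset}. A block without rotations leaves their positions unchanged.

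\subsection{Outer particles in three dimensions}\label{sec:outer3}

The sites of a given depth form the boundary of a triangle, and we call its three sides \emph{rows}. We describe the rows that consist of sites $(x,y,z)$ with $z$ smallest. The others are treated in the same way.

Order a row from left to right by increasing $y$. Its \emph{type} is $z\bmod K$. Its \emph{direction} is the one, $x$ or $y$, that the soft rule for these two directions gives to its sites. The direction alternates with $t$ and with $z$.

Let $j$ be a class above the depth of the row. At the start of a block, the sites whose middle $r$-coordinate lies in class $j$ form two runs, the left and right \emph{ribbons} of class $j$. A site in the exact middle of the row is added to the ribbon on its left. Within a block we track ribbons as runs of particles. We cut each class into $2k$ equal \emph{sections}, and we keep separate copies of sections and intervals for the left and right ribbons.

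\paragraph{Births.}
In each step, every outer row has one birth in a ribbon of class $i$. It is in the left ribbon if the row has direction $y$, and in the right ribbon otherwise. The births of a ribbon visit its sections cyclically. In a row of type $c$, the $n$-th birth of the epoch in a section has a \emph{nominal place}. It is the $n$-th term of the birth sequence of type $c$, scaled to the section.

\paragraph{Jumps.}
A row is \emph{regular} for the classes of shell $m$ if its depth lies in a shell at most $m-2$. If $2^m>2k$, the first turn of every sweep of shell $m-1$ \emph{serves} these classes. In that turn the outer rows are exactly the regular ones.

Number the sections of all ribbons of shell $m$ from left to right. In each step of a serving turn, one particle \emph{jumps} from each odd section of every outer row of direction $y$, and from each even section of every outer row of direction $x$. A jump is a move by $e_z$. The nominal place of the $n$-th jump from a section is given by the jump sequence of the type of the row it leaves. In the row $z=0$, the missing arrivals from type $-1$ are replaced by births.

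\paragraph{Bags.}
In a regular row, each ribbon is split into runs called \emph{bags}, one for each interval of its class. At time $N$ the bags are as equal as possible. Later, the size of a bag is its initial size, plus the births and arrivals, minus the departures. Here we count the events prescribed so far for the type of the row whose nominal place lies in the interval. So the sizes depend only on the type and the time.

The ends of a bag are always within $O(B)$, in position, of the ends of its interval. To see this, note first that the net gain of every section is within $O(1)$ of the average over its class. This settles the case $2^m\le2k$, where intervals are unions of sections. Otherwise, a section has $B/(4k)$ births per turn of its class and $B/2$ jumps per serving turn. One serving turn occurs for every two turns of the class. So up to $O(B/k)$ births and $O(k)$ jumps, there have been $k$ jumps per birth, and Lemma~\ref{lem:seq}(a) applies.

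\paragraph{The step.}
A birth is placed in the middle of the bag of its nominal place. If the row is not regular, it is placed at the interior site of the ribbon nearest to its nominal place. Its parent is a neighbor in the same ribbon and bag.

A jump is made from the middle half of the bag of its nominal place, by the particle whose most recent birth or jump is oldest. In the highest outer row we instead take the middle particle of the bag. Since $B\le\eps w$, a particle that jumps to another outer row lands inside the corresponding bag.

The other particles of a row are matched, in order, to the remaining sites of that row in the next layer. From left to right, additions (births and arrivals) alternate with departures, beginning and ending with an addition. Hence each of these particles moves by $e_x$ or $e_y$. The two ends of a row move along their largest coordinate, so rows agree at their common corners. Every particle that remains outer keeps its ribbon and the interval of its bag.

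\subsection{Outer particles in four dimensions}\label{sec:outer4}

Run the whole three-dimensional construction with the same parameters. The sites of depth $4z<G$ form a \emph{ring}. Partition it into four \emph{facets}, where facet $l$ consists of the sites whose first coordinate equal to $z$ is $p_l$. Delete $p_l$ and add the vector $(\lfloor\frac z3\rfloor,\lfloor\frac{z+1}3\rfloor,\lfloor\frac{z+2}3\rfloor)$. This maps the facet onto the part of the three-dimensional layer $L_t$ that lies in a translated orthant. It changes the three remaining $r$-coordinates by $O(1)$. The corner of the orthant has coordinates that are at most $G/3$ and differ by at most one.

We let the facet copy the three-dimensional step. No particle can leave a translated orthant. A particle can enter this one only if it is outer and increases a smallest coordinate, that is, only by a jump into a boundary row. We replace such an arrival by a birth whose parent is a neighbor in the same row, and in the same bag if the row is outer. All other births keep their parents, which lie in the orthant.

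\subsection{Band particles}\label{sec:band}

In a given step, call a site of the next layer \emph{open} if it has depth at least $G$ and is not taken by an inner particle or by a jump of an outer one. The open sites, and the sites that hold band particles, do not depend on any choice made earlier. We must move the band particles injectively to open sites. The open sites left over are the \emph{band births}, and we give them parents of depth at least $G$.

Let $t$ be the start of the block, and let $\rho$ be a multiple of $12$ with $G<\rho\le G_{i+1}(t)$. The reference block $\Phi_\rho$ agrees with the soft rule on the inner particles. So it provides a valid move when no jumps arrive.

If a jump arrives ($d=3$), we modify $\Phi_\rho$ as follows. The particle that would have taken the arrival site moves by $e_z$ instead. So does the particle that it displaces in the next row, and so on, up to the last row of depth less than $\rho$. Row directions alternate, so $y-x$ varies by $O(1)$ along this chain. In the row of depth $\rho$, every third site is a birth of $\Phi_\rho$. We let at most two particles of the last row switch between $e_x$ and $e_y$, so that the chain ends on such a site. Different chains are $\Omega(w)$ apart and far from the ends of the rows. Each chain \emph{cancels} one birth.

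Choose $\rho$ uniformly at random, and let $\xi(v)$ be the probability that the open site $v$ is a birth. The possible sets of births in a step are the bases of the dual of a transversal matroid. Take the direct sum of these matroids over all steps of class $i$. Then $\xi$ lies in its base polytope.

Let class $i$ belong to shell $m$, and assign each open site to the tile of $\Sigma_m$ nearest to its position. Apply Lemma~\ref{lem:round} to two kinds of sets.
\begin{itemize}
\item For each dyadic cube of side $2^j\le P$, take its open sites, ordered by time, with weight $16(j+1)^2$.
\item For each dyadic range of the $2^m$ turns and each long line of big cubes, take its open sites, ordered along the line, with weight $24(m+1)$.
\end{itemize}
The resulting base specifies the band births. Over any range of consecutive turns of class $i$, their number differs from the sum of $\xi$ by
\begin{equation}\label{eq:rounding}
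\begin{cases}
O((j+1)^2\log N)&\text{on a dyadic cube of side }2^j\le P,\\
O((m+1)^2\log N)&\text{on a segment of a long line of big cubes.}
\end{cases}
\end{equation}

\subsection{Resets}\label{sec:reset}

The next lemma is proved in Section~\ref{sec:balance}.

\begin{lemma}\label{lem:balance}
For every $C$, the following holds if $\eps$ is small enough in terms of $C$. Suppose that, up to the start of some sweep, every particle was within $Cw$ of its label at its birth and at each of its jumps. Then for each $m\ge2$ there is a bijection from the particles in $\Sigma_m$ to the sites in $\Sigma_m$ with this property: each particle is sent within $3w$ of the point of $\Sigma_m$ nearest to its label.
\end{lemma}

During a sweep of shell $m'$, all particles in the regions above $\Sigma_{m'}$ are inner. In this sweep we use Lemma~\ref{lem:route} to carry out the bijections for all $m\ge m'+2$. We say that the particles in these regions are \emph{reset}. Every particle ends in its own region. A particle that takes part in the rotations but is not reset ends within $O(1)$ of its old position.

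\section{The error of the construction}\label{sec:analysis}

\subsection{Motion between resets}

\begin{lemma}\label{lem:drift}
Consider a period during which a lineage is not reset and stays within $Rw/2$ of its label. If $d=4$, assume that \eqref{eq:goal} holds in three dimensions. Then, apart from the temporary effect of rotations, the position of the lineage changes by at most $bw$, where $b$ is an absolute constant.
\end{lemma}

\begin{proof}
Let the label lie in $\Sigma_m$. The lineage stays in $\Sigma_{m-1}\cup\Sigma_m\cup\Sigma_{m+1}$, so any sweep of a shell at most $m-3$ would reset it. Hence the period meets at most $31$ sweeps of shells at most $m+2$. Call the other sweeps \emph{quiet}.

Let $d=3$. A turn of class $i$ changes the position by $O(B)$. Rotations aside, it does not change it at all unless the lineage is within $O(B)$ of band $i$, or lies in a ribbon of class $i$, or the turn is a serving one. Classes have length $\Omega(B/\eps)$. So only $O(1)$ turns of a sweep affect the lineage, and a sweep moves it by $O(B)$.

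Now consider a run of consecutive quiet sweeps. The lineage is outer throughout, and its row is regular for all ribbons that have births or jumps. If it is not in a ribbon of a shell at least $m+3$, its position is fixed. Otherwise it keeps the interval of its bag, so its middle coordinate changes by $O(w)$. It remains to count its jumps.

Suppose it jumps into a bag at time $t_1$ and out of it at time $t_2$. By the choice of the jumping particle, all $\Omega(w)$ particles in the middle half of that bag at time $t_2$ were born in it, or jumped into it, at time $t_1$ or later. By Lemma~\ref{lem:seq}, only $O(K^3B)$ births and arrivals are prescribed for the interval in the whole epoch, over all types together. So the lineage jumps $O(K^3)=o(w)$ times. There are at most $32$ such runs, which settles the case $d=3$.

Let $d=4$. In a sweep the lineage is first inner, then affected by $O(1)$ turns near its band, and then outer. Some of these phases may be missing. The first two move it by $O(B)$. It remains to bound the motion in each of the $O(1)$ maximal stretches in which it is outer.

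In such a stretch it stays in one facet and follows the three-dimensional tree, except that it may switch to a neighbor at a birth that replaces an arrival. Three-dimensional lineages move by $O(w)$. This covers the time before the first switch and after the last one. Switches occur on a boundary row of the orthant, away from its ends. Coordinates never decrease, so the lineage stays on this one row between its first and last switch. The row has the depth of the ring up to $O(1)$, so the three-dimensional rotations do not touch it. The argument for $d=3$ therefore applies to this part as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:epoch}]
We treat $d=3$ first and then $d=4$. Put $C=8+2b$ and choose $\eps$ small enough for Lemma~\ref{lem:balance}. We show by induction on time that the resets can be carried out and that, outside rotations, every particle is within $Cw$ of its label.

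Follow a lineage with label in $\Sigma_m$. As long as it has not left $\Sigma_m$, each reset puts it within $4w$ of its label. By Lemma~\ref{lem:drift} it stays within $(4+b)w$. So if it ever enters a neighboring region, its label is within $(4+b)w$ of that region. Every later reset then puts it within $(8+b)w$ of its label, and the distance never exceeds $Cw$. For large $R$, no third region is within reach and the hypothesis of Lemma~\ref{lem:drift} holds.

Consequently Lemma~\ref{lem:balance} applies at the start of each sweep, and its bijections move particles by $O(w)$. Lemma~\ref{lem:route} needs $O(w)=O(B/\eps)$ blocks to carry them out. A sweep has $RB/12$ blocks, which is enough once $R$ is a large multiple of $1/\eps$. The rotations displace a particle by $O(w)$ in total. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:balance}}\label{sec:balance}

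Fix $\Sigma=\Sigma_m$. In this subsection implied constants may depend on $C$, and points slightly outside $\Sigma$ are replaced by their nearest points in $\Sigma$.

For a set $A$ of tiles of $\Sigma$, let $\partial A$ be the set of adjacent pairs of tiles of $\Sigma$ with exactly one member in $A$. For a signed measure $\mu$ on $\Sigma$, let $\|\mu\|$ be the least $D$ such that
\[
\bigl|\mu(A)-\mu(\Sigma)\,|A|/|\Sigma|\bigr|\le D\,|\partial A|\qquad\text{for all }A .
\]
This is a seminorm. We call $\mu$ \emph{negligible} if $\|\mu\|=O(\eps w^{d-1})$, and we write $\mu\approx\nu$ if $\mu-\nu$ is negligible.

Let $\mu_t$ count the labels of the particles in $\Sigma$ at time $t$, and let $\sigma_t$ count the positions of its sites. They have the same total mass, and we will show that $\mu_t\approx\sigma_t$. This suffices. Each tile has $\Omega(w^{d-1})$ sites, so for small $\eps$ the value $\mu_t(A)$ is at most the number of sites in $A$ and in the tiles adjacent to $A$. Hall's theorem then gives the bijection.

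\paragraph{Three rules.}
In a cube of tiles with side $\ell$, every subset $A$ satisfies the isoperimetric inequality $\min(|A|,|A^c|)=O(\ell|\partial A|)$. The same holds in $\Sigma$ with $\ell=N/w$, since $\Sigma$ is a union of $O(1)$ slabs of thickness $P$ joined along full cross-sections.

\begin{enumerate}[label=(R\arabic*)]
\item Suppose a positive measure has mass at most $D$ in each tile, and we move its mass by $O(w)$ within $\Sigma$. The change has norm $O(D)$, since only tiles near $\partial A$ matter. Likewise, moving a measure of bounded density by $O(1)$ causes a change of norm $O(w^{d-2})$.
\item Suppose $\mu$ is carried by parallel long lines, and its sum over every segment of these lines is at most $D$ in absolute value. Then $\|\mu\|=O(D)$. Indeed, subtract the average on each line. What remains contributes $O(D)$ for each pair of $\partial A$ on the line. The averages are $O(Dw/N)$ per tile, and the isoperimetric inequality in $\Sigma$ handles them.
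\item A \emph{wall tile} is one in which two of the $d$ coordinates lie in equal or neighboring intervals. If $\mu$ is carried by wall tiles and has variation at most $D$ on each, then $\|\mu\|=O(D)$. Indeed, one of the two coordinates can be varied along a long line, which meets only $O(1)$ wall tiles for this pair. Now apply (R2).
\end{enumerate}

\paragraph{Counting events.}
By Lemma~\ref{lem:seq}(b), each interval is prescribed $O(K^2B)$ jumps of each type. Summing Lemma~\ref{lem:seq}(a) over $c$ cancels the jumps. So each interval is prescribed $O(KB)$ births over all types together. At any time a tile meets $O(w)$ rows if $d=3$, and $O(w)$ rings if $d=4$. The vector $\xi$ has mass $O(\eps w^{d-1})$ in each tile.

Together with \eqref{eq:rounding}, these facts show that each tile has $O(\eps w^{d-1})$ births in the epoch. The same bound holds for jumps across the boundary of $\Sigma$. Such \emph{entries} and \emph{exits} occur only for $d=3$. By (R1) we may replace the labels involved in all these events by the positions of the events. Thus
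\begin{equation}\label{eq:mu}
\mu_t\approx\sigma_N+\text{births}+\text{entries}-\text{exits}.
\end{equation}

\paragraph{Sites.}
Let $\lambda_t$ be $1/d!$ times the pull-back of Lebesgue measure under $h_t$. Cut the $r$-space into cubes of side $12$, and call a cube \emph{exceptional} if two coordinates come within $12$ of each other on it. Every other cube contains exactly $12^{d-1}/d!$ sites. A tile meets $O(w^{d-2})$ exceptional cubes, and it meets none unless it is a wall tile. By (R1) and (R3), $\sigma_t\approx\lambda_t$ and $\sigma_N\approx\lambda_N$.

It remains to match the events in \eqref{eq:mu} with $\lambda_t-\lambda_N$. The increase of $\lambda$ in a turn of class $i$ splits into a \emph{band part}, on band $i$, and a \emph{lower part}, on the bands below $i$.

\paragraph{Band births.}
Ignore cancelled births for now. Consider a block of class $i$ that starts when the class has length $n$, and put $\gamma=12/(n+12)$. Up to a move by $O(1)$, the band births of $\Phi_\rho$ are the sites of band $i$ with an $r$-coordinate in $[\rho,\rho+12)$. Outside exceptional cubes, at most one coordinate lies in this range.

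Average over $\rho$ and move mass by $O(1)$ once more. In the $r$-coordinates at the end of the block we get the density $\gamma\nu/d!$, where $\nu$ is the number of free coordinates in class $i$. The band part has density $(1-(1-\gamma)^\nu)/d!$. The two agree if $\nu=1$ and differ by $O(\gamma^2)$ otherwise. On exceptional cubes the error is $O(\gamma)$.

The class has $O(\eps/\gamma)$ blocks and length $O(1/\gamma)$. So the errors accumulate to $O(w^{d-2})$ on each wall tile, and to $O(w^{d-2})$ along each long line. By (R1)--(R3), the expected band births are $\approx$ the band parts.

Next let $\mu$ be the actual band births minus $\xi$, for one class and a range of its turns. It has total mass zero. Replace $\mu$ successively by its averages on the dyadic cubes of sides $2,4,\dots,P$. In passing from side $2^j$ to side $2^{j+1}$, we remove from each cube a measure of total mass zero. By \eqref{eq:rounding}, this measure is $O((j+1)^22^{-j(d-1)}\log N)$ per tile. By the isoperimetric inequality, the removed part has norm $O((j+1)^22^{-j}\log N)$. The final average has norm $O((m+1)^2\log N/P)$, by \eqref{eq:rounding} and (R2). Altogether
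\begin{equation}\label{eq:roundnorm}
\|\mu\|=O(\log N).
\end{equation}
The sum over the $R$ classes of the shell is negligible, since $\log N=o(w^2)$.

\paragraph{Births in ribbons, $d=3$.}
Split the outer rows into \emph{groups} of $K$ consecutive rows, one of each type. Class endpoints are multiples of $12K$, so no group straddles one. By (R1) we may move each birth to its nominal place and spread it evenly over the $3K$ units of depth of its group.

Consider a turn of class $i$ and a tile $I\times J$, where $I$ is an interval below class $i$ and $J$ is an interval of class $i$. The births in this tile now have mass $|h_t(I)|/3$ times the average, over all types, of the number of births prescribed in $J$. The lower part has mass $|h_t(I)|/3$ times the share of $J$ in $B/2$ evenly spread births.

Average Lemma~\ref{lem:seq}(a) over $c$. It shows that these second factors agree up to $O(B)$, when summed over any range of turns and any run of intervals $J$. In each turn they agree exactly on the whole class. The weight $|h_t(I)|/3$ is nondecreasing in $t$ and is $O(w)$. So summation by parts bounds the error on every segment of a long line by $O(Bw)=O(\eps w^2)$. By (R2), the births in ribbons are $\approx$ the lower parts.

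\paragraph{Jumps, $d=3$.}
Every entry into $\Sigma$ comes from a row of type $-1$. If the serving class lies above shell $m$, then in the same pair of steps there is an exit from a row of type $-1$ with the same nominal place. Otherwise the serving class is the first class of shell $m$, and the entry cancels one expected birth at the end of its chain.

Up to (R1), each entry is thus balanced by a unit of negative mass in the same column of tiles across $\Sigma$. A column has $O(K^2B)$ such pairs, and they contribute to the mass of $A$ only if the column contains a pair of $\partial A$. So entries, exits and cancelled births together are negligible. This completes the proof for $d=3$.

\paragraph{Births in rings, $d=4$.}
Consider the facets on which $r_l$ is smallest. There the lower part of a turn is the product of $\frac14\,dh_t(r_l)$ with the increase of the three-dimensional measure $\lambda$. This product is restricted to the points where $r_l$ lies below class $i$ and is at most the three-dimensional depth. Each ring accounts for four units of $r_l$, and by (R1) we spread its births evenly over them.

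\emph{Copies of three-dimensional band births.} Every outer facet contains all of them. So on the slice where $r_l$ lies in an interval $I$, the error is the three-dimensional error, weighted in each turn by $|h_t(I)|/4$. This weight is nondecreasing and is $O(w)$. Summation by parts and \eqref{eq:roundnorm} bound the rounding error of one class on a set $A$ by $O(w\log N)$ times the number of pairs of $\partial A$ in the slice over the three-dimensional region of that class. Each pair is counted for $O(R)$ classes, so the total is negligible.

The errors of the expected births were handled above by (R1)--(R3), using only bounds on their variation. Those bounds are now multiplied by $O(w)$, so the same rules apply. A long line in the direction of the three-dimensional depth meets $O(K^2Bw)$ cancelled births, which is negligible by (R2).

\emph{Copies of births in ribbons.} Cut the plane spanned by $r_l$ and the three-dimensional depth into squares of side $12K$. In a square above the diagonal, every ring contains every group of rows in full, and we spread the births evenly over the square. On the diagonal squares we replace the births by the same even distribution, restricted to the half above the diagonal. We also discard the births that replace arrivals. These changes are carried by wall tiles and have variation $O(K^3Bw)=O(\eps w^3)$ on each, so they are negligible by (R3).

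We can now argue as for $d=3$. The weight of a line of tiles is proportional to the area of the part of $h_t(I)\times h_t(I')$ above the diagonal, for two intervals $I$ and $I'$. It is nondecreasing in $t$ and is $O(w^2)$. So the error on any segment is $O(Bw^2)=O(\eps w^3)$, and (R2) applies.

In both dimensions, \eqref{eq:mu} now gives $\mu_t\approx\lambda_N+(\lambda_t-\lambda_N)\approx\sigma_t$. This proves Lemma~\ref{lem:balance}, and with it Theorem~\ref{thm:upper}. \qed

\section{A matching lower bound}\label{sec:lower}

As in \cite{CKST}, we bound the number of dead ends in a coordinate plane and then apply a Riesz product argument, in the style of Hal\'asz \cite{Halasz}. The gain comes from using widely separated scales and from the integrality of the counts. The notation of this section is independent of the previous ones.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $N$ is a power of two. Let $E\ge2$ bound $\|q_s-\frac stq\|$ for all $q\in L_t$ with $s\le t\le N$, and put $k=E^{d-2}$.

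A \emph{dead end} is a site of the $x_1x_2$-plane with no child in that plane. Distinct dead ends in the layers $N/2,\dots,N-1$ have distinct descendants in $L_N$. The last $d-2$ coordinates of these descendants are at most $2E$. So there are $O(kN)$ such dead ends.

Let $F(n,u)$ be the first coordinate of the ancestor in $L_n$ of $(u,N-u,0,\dots,0)$. It is an integer, it is nondecreasing in $u$, and $|F(n,u)-nu/N|\le E$. The difference $F(n+1,u)-F(n,u)\in\{0,1\}$ records the direction of an edge. As $u$ increases, it can drop from $1$ to $0$ only by passing a dead end in $L_n$. Hence the mixed differences of $F$ over the unit cells of $[N/2,N]\times[0,N]$ have total absolute value $O(kN)$.

Let $\Lambda$ be a power of two that lies between $Ck$ and $2Ck$, for a large constant $C$. Put $J=\lfloor\log_\Lambda N\rfloor-1$. Choose integers $n_0\in[N/2,3N/4]$ and $u_0\in[0,N/2]$, and bits $\xi,\eta\in\{0,1\}^J$, uniformly and independently. Define
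\[
n=n_0+\sum_{j=1}^J\xi_j\Lambda^j,\qquad u=u_0+\sum_{j=1}^J\eta_j\frac{N}{2\Lambda^j},\qquad g=F(n,u)-\frac{nu}N .
\]
Let $\Delta_{ij}$ be the mixed difference of $g$ in the bits $\xi_i$ and $\eta_j$. It equals an integer minus $\Lambda^{i-j}/2$, so $|\Delta_{jj}|\ge1/2$. A set of $a$ cells, translated by $(n_0,u_0)$, carries mixed differences of $F$ with expected total absolute value $O(ka/N)$. Hence $\mathbb E|\Delta_{ij}|=O(k\Lambda^{i-j})$ for $i<j$.

Let $\Delta_j$ be the value of $\Delta_{jj}$ when the bits $\xi_i$ with $i<j$ and $\eta_i$ with $i>j$ are set to zero. This shifts the rectangle defining $\Delta_{jj}$ by an $O(1/\Lambda)$ fraction of its sides. So $\mathbb E|\Delta_{jj}-\Delta_j|=O(k/\Lambda)$. For $f_j=\operatorname{sign}(\Delta_j)(-1)^{\xi_j+\eta_j}$ we get $\mathbb E[gf_j]\ge1/8-O(k/\Lambda)$.

Consider a product of distinct functions $f$, with smallest index $i$ and largest index $j$. It depends on $\xi_i$ and $\eta_j$ only through the factor $(-1)^{\xi_i+\eta_j}$. So it has mean zero, and for $i<j$ its correlation with $g$ is $O(k\Lambda^{i-j})$. There are $2^{j-i-1}$ such products. Thus $\Pi=\prod_j(1+f_j)$ is nonnegative with mean one, and
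\[
2E\ge\mathbb E[g(\Pi-1)]\ge J\bigl(1/8-O(k/\Lambda)\bigr)\ge J/16 .
\]
So $E\log E=\Omega(\log N)$, as claimed.
\end{proof}

\section{Final remarks}

Theorems~\ref{thm:upper} and~\ref{thm:lower} show that the optimal error of a CDR is $\Theta(\log N/\log\log N)$ in every fixed dimension $d\ge3$, against $\Theta(\log N)$ in the plane. The failure of the planar lower bound observed in \cite{CKST} thus reflects a real difference between the dimensions.

Our constants are very large, and the result is purely asymptotic. A simple explicit construction with error $o(\log N)$ would be of interest for applications. The construction is also tied to the origin, and it does not give consistent digital segments between arbitrary pairs of points.

\end{document}
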